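\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\title[Unique continuation for pairs of solutions of fractional KdV]{Two-time unique continuation for pairs of solutions of the fractional Korteweg-de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractional KdV equation, unique continuation, spatial asymptotics, moment problem}

\begin{document}

\begin{abstract}
The known unique continuation principles at infinity for the equation $\partial_tu-\partial_xD^\alpha u+u\partial_xu=0$ compare a solution with zero. We prove one that compares any two solutions with Schwartz data. Let $\alpha\in(-1,2)$ be irrational, or let $\alpha=-1/2$, $1/2$ or $3/2$. If the difference of two such solutions decays exponentially at the initial time, and faster than every power at one later time, then the solutions coincide. No fixed power suffices. The proof reads all the moments of the difference, at all intermediate times, from its asymptotic expansion at the later time. For irrational $\alpha$ this rests on the incommensurability of the exponents. For half-integer $\alpha$ it rests on logarithmic tails created by the nonlinearity.
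\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper concerns real solutions of the initial value problem (IVP) for the fractional Korteweg-de Vries equation
\begin{equation}\label{fkdv}
\left\{\begin{aligned}
&\partial_tu-\partial_xD^{\alpha}u+u\partial_xu=0,\qquad x\in\R,\quad -1<\alpha<2,\quad \alpha\neq0,1,\\
&u(x,0)=u_0(x),
\end{aligned}\right.
\end{equation}
where $D^\alpha$ is the Fourier multiplier with symbol $|\xi|^\alpha$. The values $\alpha=2$, $1$ and $-1$ correspond to the Korteweg-de Vries (KdV), Benjamin-Ono (BO) and Burgers-Hilbert equations. Between them, the cases of most physical interest are $\alpha=-1/2$ and $\alpha=1/2$, which carry the dispersion of gravity waves and of capillary waves on deep water (see \cite{Hur,R}).

A unique continuation principle at infinity says that two solutions are equal if their difference decays fast enough at two times. For KdV, Zhang \cite{Z} proved that a solution supported in a half-line at two times vanishes. Escauriaza, Kenig, Ponce and Vega \cite{EKPV} obtained the principle for pairs: two suitable solutions agree if their difference lies in $H^1(e^{ax_+^{3/2}}dx)$, for every $a>0$, at two times.

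The non-local theory began with Iorio \cite{I1,I2}, who observed that the singularity of the BO symbol at $\xi=0$ limits the decay of solutions. Fonseca and Ponce \cite{FP} found the optimal weights for BO, and Fonseca, Linares and Ponce \cite{FLP2} treated $1<\alpha<2$. Ria\~no \cite{R} treated $-1\le\alpha<1$. In particular, for $\alpha>-1$ he showed that a sufficiently regular solution which belongs to $L^2(|x|^{5+2\alpha}dx)$ at three times is zero. Later work on decay includes \cite{C,CR,CRP,FRR}.

These principles concern a single solution, as is pointed out in \cite{R}. Their proofs end with the identity
\begin{equation}\label{virial}
\frac{d}{dt}\int xu(x,t)\,dx=\frac12\|u_0\|_{L^2}^2 .
\end{equation}
For a difference $u_1-u_2$ the right-hand side becomes $\frac12(\|u_1\|_{L^2}^2-\|u_2\|_{L^2}^2)$, whose vanishing says very little. Indeed, Fonseca, Linares and Ponce \cite{FLP1} showed that the BO theorem does not extend to pairs. The principles of Kenig, Ponce and Vega \cite{KPV} and of Kenig, Pilod, Ponce and Vega \cite{KPPV} do apply to pairs, but they assume equality on an open subset of space-time. The survey of Linares and Ponce \cite{LP} discusses this contrast with KdV. We know of no earlier principle at infinity for pairs of solutions of \eqref{fkdv}. Our purpose is to prove one.

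We need only the classical local theory in $H^s(\R)$, $s>3/2$ (see \cite{ABFS,R}). The data whose solutions exist on $[0,T]$ form an open set, the solution depends continuously on the datum, and additional Sobolev regularity persists. Throughout, a \emph{solution} belongs to $C([0,T];H^s(\R))$ for every $s$. We write $\cS$ for the real Schwartz class and set
\begin{equation*}
\beta=1+\alpha,\qquad \cE=\{k\beta+l:\ k,l\in\N\}.
\end{equation*}
Our first result describes the solution at spatial infinity to all orders.

\begin{theorem}\label{Texp}
Let $u$ be a solution of \eqref{fkdv} with $u_0\in\cS$. There are functions $c^{\pm}_{\nu,j}\in C^1([0,T])$ such that, uniformly in $t\in[0,T]$,
\begin{equation*}
u(x,t)\sim\sum_{\nu\in\cE\setminus\{0\}}\ \sum_{0\le j\le\nu}c^{\pm}_{\nu,j}(t)\,|x|^{-1-\nu}\log^j|x|\qquad\text{as }x\to\pm\infty .
\end{equation*}
\end{theorem}

Our main result says that this expansion, at one positive time, determines the solution among those whose data are exponentially close to its own.

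\begin{theorem}\label{Tmain}
Let $u_1,u_2$ be solutions of \eqref{fkdv} on $[0,T]$ with data in $\cS$, and let $v=u_1-u_2$. Consider the conditions
\begin{equation}\label{decay}
\liminf_{x\to\pm\infty}|x|^N|v(x,T)|=0\qquad\text{for every }N.
\end{equation}
Assume one of the following.
\begin{itemize}
\item[(i)] $\alpha$ is irrational, and \eqref{decay} holds for one of the two signs.
\item[(ii)] $\alpha\in\{-1/2,1/2,3/2\}$, and \eqref{decay} holds for both signs.
\end{itemize}
Then, for every $t\in[0,T]$,
\begin{equation}\label{flat}
v(\cdot,t)\in\cS\qquad\text{and}\qquad\int x^lv(x,t)\,dx=0\quad\text{for all }l\in\N .
\end{equation}
If in addition $e^{\delta|x|}v(\cdot,t_0)\in L^1(\R)$ for some $\delta>0$ and some $t_0\in[0,T]$, then $u_1\equiv u_2$.
\end{theorem}

No smallness is assumed. The following consequence is immediate from Theorems \ref{Texp} and \ref{Tmain}.

\begin{cor}
Let $\alpha$ be irrational or a half-integer. Let $u_1,u_2$ be solutions on $[0,T]$ whose data are in $\cS$ and differ by a non-zero, exponentially decaying function. Then for every $t\in(0,T]$ there are $c,\gamma>0$ such that
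\begin{equation*}
|u_1(x,t)-u_2(x,t)|\ge c|x|^{-\gamma}
\end{equation*}
on a half-line. If $\alpha$ is irrational, this holds for all large $|x|$.
\end{cor}

For one solution, a fixed power of $|x|$ at three times is enough \cite{FLP2,R}. For pairs, no fixed power at any finite number of times is enough, so \eqref{decay} is needed for every $N$.

\begin{theorem}\label{Tsharp}
Let $\alpha$ be as in \eqref{fkdv}, and let $u_0\in\cS$ generate a solution on $[0,T]$. Fix $N>0$, times $t_1,\dots,t_n\in(0,T]$ and an open interval $J$. There are arbitrarily small non-zero $g\in C_c^\infty(J)$ such that the solutions $u^{\pm g}$ with data $u_0\pm g$ exist on $[0,T]$ and
\begin{equation*}
|u^{g}(x,t_i)-u^{-g}(x,t_i)|\lesssim\langle x\rangle^{-N},\qquad i=1,\dots,n .
\end{equation*}
\end{theorem}

Let us describe the proof of Theorem \ref{Tmain}. As in \cite{I1,I2,FP,FLP2,R}, we examine the Fourier transform at $\xi=0$. Those papers use its first singular terms, and we use all of them. Let $m(t)$ be the first moment of $v$ that does not vanish identically. For each $k\ge1$, the linear flow converts $m$ into a tail whose coefficient at time $T$ is a multiple of $\int_0^T(T-t)^{k-1}m(t)\,dt$. When $\alpha$ is irrational, no other term has the same exponent. All these integrals then vanish, and so does $m$.

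When $\alpha$ is a half-integer, the exponents collide and only three such conditions survive. The missing ones come from the nonlinearity. Every non-zero solution has a tail, by \eqref{virial}. Its product with the tail of $v$ produces a logarithm, and repeated products produce all powers of the logarithm. The leading coefficients of these powers satisfy a closed system with coefficients of one sign. This system forces $m$ to be orthogonal to every polynomial.

Complete spatial expansions, with logarithms, were used for the Euler equation by McOwen and Topalov \cite{MT}. The separation of incommensurable fractional powers has analogues in inverse problems, such as the entanglement principle of \cite{FL} and the work \cite{JK} on time-fractional diffusion.

\begin{remark}\label{rem}
\begin{itemize}
\item[(a)] Exponential decay is used only to conclude that a function with vanishing moments is zero. By the Denjoy-Carleman theorem it may be replaced by $\sum_{l\ge1}\|x^lv(\cdot,t_0)\|_{L^1}^{-1/l}=\infty$.

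\item[(b)] In case (i) the proof needs only that $v(\cdot,0)\in\cS$ and that the data belong to the class $\cA$ of Section \ref{prelim}. The flow preserves this class. So it is enough that $u_1$ be a Schwartz function at some time, which need not be one of the two times considered. The proof of (i) also applies to the nonlinearity $u^k\partial_xu$, $k\ge1$.

\item[(c)] Case (ii) is a nonlinear phenomenon. Let $L=\partial_xD^\alpha$ and suppose that $p=2\beta$ is odd, so that $L^4=-\partial_x^{2p}$. For $h\in C_c^\infty(\R\times(0,T))$ put $v=(\partial_t^3+\partial_t^2L+\partial_tL^2+L^3)h$. Then $(\partial_t-L)v$ has compact support and $v$ vanishes at $t=0$ and $t=T$. Yet $v$ has an algebraic tail at intermediate times if $\int h\,dx\not\equiv0$. Thus \eqref{flat} cannot be obtained by treating the nonlinearity as a localized source.

\item[(d)] We do not settle the remaining rational values of $\alpha$, for which the sign structure of Section \ref{half} is not available. We make no claim for the BO and Burgers-Hilbert equations. In contrast with \cite{EKPV}, we need a decay hypothesis of infinite order on the solutions themselves, and solitary waves are not covered.
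\end{itemize}
\end{remark}

Section \ref{prelim} sets up a calculus of expansions. Theorem \ref{Texp} is proved in Section \ref{expansion}, the two cases of Theorem \ref{Tmain} in Sections \ref{irr} and \ref{half}, and Theorem \ref{Tsharp} in Section \ref{sharp}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
We use $\widehat f(\xi)=\int e^{-ix\xi}f(x)\,dx$ and denote the inverse transform by $f^\vee$. Set
\begin{equation*}
\zeta=-i\xi,\qquad \Lambda=-\log|x|,\qquad \theta=\min\{1,\beta\},\qquad If(t)=\int_0^tf(t')\,dt'.
\end{equation*}
Then $-\partial_x$ has symbol $\zeta$, and $L=\partial_xD^\alpha$ has symbol $-\zeta|\xi|^\alpha$. We write $S(t)=e^{tL}$ and $H^\infty=\bigcap_sH^s(\R)$. We fix an even function $\phi\in C_c^\infty(\R)$ equal to $1$ near the origin. The set $\cE$ is closed under addition, contains $\N$, and has finitely many points in each bounded interval. Its least positive element is $\theta$.

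\subsection{Monomials and their tails}
A \emph{monomial of order $\nu$} is a function
\begin{equation*}
\zeta^n|\xi|^s\log^j|\xi|,\qquad n,j\in\N,\quad s\in\R,\quad n+s=\nu .
\end{equation*}
Since $\zeta^2=-|\xi|^2$, it is determined up to sign by $\nu$, $j$ and its parity. We call it \emph{resonant} if $s$ is an even integer, in which case it equals $\pm\zeta^\nu\log^j|\xi|$. We call it \emph{regular} if moreover $j=0$. Let $\cP_0=\R$. For $\nu>0$, let $\cP_\nu$ be the real span of the monomials of order $\nu$ with $j\le\nu$.

The \emph{tail} $\tau P$ of $P\in\cP_\nu$ is the restriction of $P^\vee$ to $x\ne0$. A \emph{tail monomial of order $\nu$} is a function $x^{-n}|x|^{-1-s}\Lambda^j$ with $n+s=\nu$.

\begin{lemma}\label{Ltail}
For non-resonant and for resonant monomials of order $\nu\ge0$ we have, respectively,
\begin{align}
\tau\big(\zeta^n|\xi|^s\log^j|\xi|\big)&=-\frac1\pi\Gamma(\nu+1)\sin\Big(\frac{\pi s}2\Big)\,x^{-n}|x|^{-1-s}\big(\Lambda^j+\cdots\big),\label{nonres}\\
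\tau\big(\zeta^\nu\log^j|\xi|\big)&=-\frac j2\,\nu!\;x^{-\nu}|x|^{-1}\big(\Lambda^{j-1}+\cdots\big).\label{res}
\end{align}
The dots stand for lower non-negative powers of $\Lambda$, and \eqref{res} is zero if $j=0$.
\end{lemma}

\begin{proof}
The classical formulas for the cosine and sine transforms of a power give
\begin{equation*}
\big(\zeta^n|\xi|^s\big)^\vee(x)=-\frac1\pi\Gamma(n+s+1)\sin\Big(\frac{\pi s}2\Big)x^{-n}|x|^{-1-s},\qquad x\ne0,\quad n+s>-1 .
\end{equation*}
Differentiate $j$ times in $s$. In the resonant case take $n=\nu$ and evaluate at $s=0$, where the sine has a simple zero.
\end{proof}

Thus, for each order and parity, $\tau$ is triangular with respect to the powers of the logarithm. We shall use three consequences.
\begin{itemize}
\item[(T1)] The kernel of $\tau$ is spanned by the regular monomials.
\item[(T2)] Fix an order and a parity, and suppose $\tau P\ne0$. The highest power of $\log|\xi|$ in $P$ equals the highest power of $\Lambda$ in $\tau P$ in the non-resonant case, and exceeds it by one in the resonant case.
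\item[(T3)] Every tail monomial of order $\nu$ with $j\le\nu-1$ belongs to $\tau\cP_\nu$.
\end{itemize}

Put $E[P]=(\phi P)^\vee$, a real function in $H^\infty$. The function $(1-\phi)P$ is a smooth symbol. Hence $E[P]-\tau P$ and all its derivatives decrease rapidly as $|x|\to\infty$.

\subsection{Functions with an expansion}
Call $N>0$ \emph{admissible} if $N-1\notin\cE$. Such an $N$ is not an integer. Let $\cR^N$ be the space of real smooth functions with $\sup_x\langle x\rangle^N|\partial_x^nf|<\infty$ for every $n$. Let $\cR_0^N$ be the subspace on which $\int x^lf\,dx=0$ for all integers $0\le l<N-1$. For $f\in\cR^N$, this condition is equivalent to
\begin{equation}\label{moments}
\widehat f(\xi)=o(|\xi|^l)\quad\text{as }\xi\to0,\qquad 0\le l<N-1 .
\end{equation}
A dyadic decomposition in $\xi$ shows that, for compactly supported $b$ and $\nu>0$,
\begin{equation}\label{kernel}
|b^{(n)}(\xi)|\lesssim_n|\xi|^{\nu-n}\ \text{ for all }n\quad\Longrightarrow\quad|\partial_x^lb^\vee(x)|\lesssim_l\langle x\rangle^{-1-\nu-l}\ \text{ for all }l .
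\end{equation}
In particular, $E[P]\in\cR_0^N$ if $P$ has order larger than $N-1$.

For admissible $N$, let $\cA^N$ be the space of functions
\begin{equation}\label{decomp}
f=E[P]+r,\qquad P\in\bigoplus_{\nu\in\cE,\ \nu<N-1}\cP_\nu,\qquad r\in\cR_0^N .
\end{equation}
The decomposition is unique. Indeed, if $E[P]\in\cR_0^N$, then $\tau P=0$, so $P$ is a polynomial by (T1), and $P=0$ by \eqref{moments}. A subset of $\cA^N$ is \emph{bounded} if $P$ is bounded in its finite-dimensional space and $r$ is bounded in $\cR^N$. We have $\cR^N\subset\cA^N$, with $P=\sum_{l<N-1}\frac{\zeta^l}{l!}\int x^lf\,dx$.

The spaces $\cA^N$ decrease with $N$. Let $\cA$ be their intersection. A function $f\in\cA$ has an \emph{expansion}, namely the formal series $F\in\prod_{\nu\in\cE}\cP_\nu$ whose truncations are the $P$ in \eqref{decomp}. The formal series $\tau F$ is the asymptotic expansion of $f$ as $x\to\pm\infty$. The term of order zero in $F$ is $\int f\,dx$. If $f\in\cS$, then $F$ contains only regular monomials. Finally, $F=0$ if and only if $f$ is a Schwartz function all of whose moments vanish.

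\begin{lemma}\label{Lcont}
Let $z\mapsto f(z)$ be a continuous map from a metric space into $H^\infty$ whose range is bounded in $\cA^N$. Then the component $P(z)$ in \eqref{decomp} is continuous.
\end{lemma}

\begin{proof}
Let $z_n\to z$ and suppose that $P(z_n)\to P'$. Then $r(z_n)$ converges pointwise, with all its derivatives, to $f(z)-E[P']$. This limit is in $\cR_0^N$ by dominated convergence. By uniqueness, $P'=P(z)$.
\end{proof}

Consequently, such a map defined on a compact interval can be integrated component by component in \eqref{decomp}.

\begin{lemma}\label{Lmult}
The operators $\partial_x$, $L$ and $S(t)$, $|t|\le T$, map bounded subsets of $\cA^N$ contained in $H^\infty$ to bounded subsets of $\cA^N$. They act on $P$ by formal multiplication by their symbols, followed by truncation.
\end{lemma}

\begin{proof}
Let $m$ be the symbol and write $f=E[P]+r$. If $N<1$, then $P=0$. Otherwise write $mP=\widetilde P+b$, where $\widetilde P$ collects the terms of order less than $N-1$; for $S(t)$ we use the exponential series. The remaining terms have order strictly larger than $N-1$. Hence $\phi b$ satisfies the hypothesis of \eqref{kernel} with $\nu=N-1$, and $(\phi b)^\vee\in\cR_0^N$.

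It remains to show that the operator preserves $\cR_0^N$. Split
\begin{equation*}
m=m(0)+\phi\,(m-m(0))+(1-\phi)(m-m(0)).
\end{equation*}
The last piece is smooth, and each of its derivatives grows at most polynomially. For large $M$ it therefore equals $(1+\xi^2)^M\widehat k$ with $|k(x)|\lesssim\langle x\rangle^{-N-2}$. So it preserves $\cR^N$.

By \eqref{kernel}, the middle piece acts by convolution with a kernel $K$ satisfying $|K^{(l)}(x)|\lesssim\langle x\rangle^{-1-\theta-l}$. Let $n$ be the integer with $n<N<n+1$. The moments of $r$ of order less than $n$ vanish, so
\begin{equation*}
K*r(x)=\int\Big(K(x-y)-\sum_{l<n}\frac{(-y)^l}{l!}K^{(l)}(x)\Big)r(y)\,dy .
\end{equation*}
For $|x|\ge2$, the region $|y|\le|x|/2$ contributes $O(|x|^{-1-\theta-n}|x|^{n+1-N})$. Its complement contributes
\begin{equation*}
O\big(\|K\|_{L^1}|x|^{-N}\big)+\sum_{l<n}O\big(|x|^{-1-\theta-l}|x|^{l+1-N}\big).
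\end{equation*}
Thus $K*r=O(\langle x\rangle^{-N})$. The same argument applies to the derivatives of $r$, which also lie in $\cR_0^N$. Finally, \eqref{moments} is preserved because $m$ is bounded near the origin.
\end{proof}

\begin{lemma}\label{Lprod}
Let $N,N'$ be admissible, with $N'\le N+\min\{N,1\}$. If $f,g$ range over bounded subsets of $\cA^N$, then $fg$ ranges over a bounded subset of $\cA^{N'}$. If $f,g\in\cA$ have expansions $F,G$, then the expansion $Q$ of $fg$ satisfies $\tau Q=\tau F\cdot\tau G$.
\end{lemma}

\begin{proof}
Write $f=E[P]+r$ and $g=E[P']+r'$. Since $E[P],E[P']\in\cR^1$, every term of $fg$ that contains $r$ or $r'$ is bounded in $\cR^{N'}\subset\cA^{N'}$.

The product of tail monomials of orders $\nu_1,\nu_2\in\cE$ has order $\nu=\nu_1+\nu_2+1\in\cE$. In our situation its power of $\Lambda$ is at most $\nu_1+\nu_2=\nu-1$. By (T3), $\tau P\cdot\tau P'=\tau P''$ for a finite sum $P''$ of elements of the spaces $\cP_\nu$, which we may take bilinear in $P,P'$. Then $E[P]E[P']-E[P'']\in\cS$, which proves the first assertion. The second follows from the uniqueness of asymptotic expansions.
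\end{proof}

\section{Proof of Theorem \ref{Texp}}\label{expansion}

We prove a uniform version, which is also needed for Theorem \ref{Tsharp}.

\begin{prop}\label{Ppersist}
Consider a family of solutions of \eqref{fkdv} that is bounded in $C([0,T];H^s(\R))$ for every $s$, and whose data are bounded in every $\cA^N$. Then the functions $u(t)$, for $0\le t\le T$ and $u$ in the family, are bounded in every $\cA^N$.
\end{prop}

\begin{proof}
We first obtain a small amount of decay. For $|h|\le1$, the function $z=(e^{ihx}-1)u$ satisfies
\begin{equation*}
\partial_tz=Lz-u\partial_xz+[e^{ihx},L]u+ihe^{ihx}u^2 .
\end{equation*}
The symbol $\omega(\xi)=\xi|\xi|^\alpha$ obeys $|\omega(\xi+h)-\omega(\xi)|\lesssim|h|^\theta\langle\xi\rangle^\beta$. So the last two terms are $O(|h|^\theta)$ in $L^2$. Also $\|z(0)\|_{L^2}\le2|h|^\theta\||x|^\theta u_0\|_{L^2}\lesssim|h|^\theta$. Since $L$ is skew-adjoint, the energy estimate and Gronwall's inequality give $\|z(t)\|_{L^2}\lesssim|h|^\theta$.

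Let $R\ge1$. The mean of $|e^{ihx}-1|^2$ over $|h|\le1/R$ is at least $1$ when $|x|\ge2R$. Therefore
\begin{equation*}
\int_{|x|\ge2R}u^2(x,t)\,dx\lesssim R^{-2\theta}.
\end{equation*}
Interpolating on unit intervals with the $H^s$ bounds, we get $|\partial_x^nu(x,t)|\lesssim_n\langle x\rangle^{-\theta/2}$. Thus $u(t)$ is bounded in $\cR^{\theta/2}=\cA^{\theta/2}$.

Suppose now that $u(t)$ is bounded in $\cA^N$. Apply Lemmas \ref{Lcont}, \ref{Lmult} and \ref{Lprod} to
\begin{equation*}
u(t)=S(t)u_0-\frac12\int_0^tS(t-t')\partial_x\big(u^2(t')\big)\,dt'.
\end{equation*}
They show that $u(t)$ is bounded in $\cA^{N'}$ for every admissible $N'\le N+\min\{N,1\}$. Iteration completes the proof.
\end{proof}

\begin{lemma}\label{Lformal}
Let $v,w\in C([0,T];H^\infty)$ be bounded in every $\cA^N$, and suppose that
\begin{equation}\label{linear}
\partial_tv=Lv-\partial_x(wv).
\end{equation}
Let $V$, $W$ and $G$ be the expansions of $v$, $w$ and $-\partial_x(wv)$. Then the coefficients of $V$ are $C^1$ in $t$, and
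\begin{equation}\label{formal}
\partial_tV=-\zeta|\xi|^\alpha V+G,\qquad \tau G=-\partial_x(\tau V\cdot\tau W).
\end{equation}
Moreover, $G$ has no term of order zero, and the coefficient of $\zeta$ in $G$ is $\int wv\,dx$.
\end{lemma}

\begin{proof}
Integrate \eqref{linear} in time and apply Lemmas \ref{Lcont}, \ref{Lmult} and \ref{Lprod}. For the last assertion, note that $G$ is $\zeta$ times the expansion of $wv$.
\end{proof}

A solution $u$ of \eqref{fkdv} satisfies \eqref{linear} with $v=u$ and $w=u/2$. So Theorem \ref{Texp} follows from Proposition \ref{Ppersist} and Lemma \ref{Lformal}. \qed

\medskip

We shall often use the following consequence of \eqref{formal}: a term of $\tau V$ of order $\nu_1$ and a term of $\tau W$ of order $\nu_2$ contribute to $\tau G$ at order
\begin{equation}\label{orders}
\nu_1+\nu_2+2 .
\end{equation}

\section{Proof of Theorem \ref{Tmain} (i)}\label{irr}

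\subsection{Preliminary considerations for both cases}
The difference $v=u_1-u_2$ satisfies \eqref{linear} with $w=(u_1+u_2)/2$. By Proposition \ref{Ppersist}, Lemma \ref{Lformal} applies. Since $v(0)\in\cS$, the expansion $V(0)$ contains only regular monomials.

If $\tau V(T)$ does not vanish on $\pm x>0$, its leading term gives a polynomial lower bound for $|v(x,T)|$ as $x\to\pm\infty$. Hence \eqref{decay} implies
\begin{equation}\label{notail}
\tau V(T)=0\quad\text{on }\pm x>0 .
\end{equation}

It suffices to prove that $V(t)=0$ for all $t\in[0,T]$, since this is \eqref{flat}. Indeed, suppose in addition that $e^{\delta|x|}v(t_0)\in L^1$. Then $\widehat v(\cdot,t_0)$ is analytic in a strip and vanishes to infinite order at the origin, so $v(t_0)=0$. The inequality $|\frac d{dt}\|v\|_{L^2}^2|\le\|\partial_xw\|_{L^\infty}\|v\|_{L^2}^2$ then gives $v\equiv0$.

\subsection{Case of irrational $\alpha$}
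Each $\nu\in\cE$ has a unique representation $\nu=k\beta+l$. We call $l$ the \emph{level} of $\nu$. Suppose that $V\not\equiv0$, and let $l$ be the least level that occurs in $V(t)$ for some $t\in[0,T]$. Denote by $V_k$ the part of $V$ of order $k\beta+l$.

By \eqref{orders}, all terms of $\tau G$ have level at least $l+2$. By (T1), the part of $G$ of level $l$ is therefore of the form $g(t)\zeta^l$. Since $l-\beta\notin\cE$, equation \eqref{formal} gives
\begin{equation*}
\partial_tV_0=g(t)\zeta^l,\qquad \partial_tV_k=-\zeta|\xi|^\alpha V_{k-1}\quad(k\ge1).
\end{equation*}
At $t=0$, the term $V_0$ is a multiple of $\zeta^l$, and $V_k=0$ for $k\ge1$. Hence there is a real continuous function $m$ such that
\begin{equation*}
V_k(t)=(-1)^k(I^km)(t)\,\zeta^{l+k}|\xi|^{k\alpha},\qquad k\ge0 .
\end{equation*}
For $k\ge1$ we have $\sin(\pi k\alpha/2)\ne0$. By \eqref{nonres}, the tail of $\zeta^{l+k}|\xi|^{k\alpha}$ is then non-zero on each half-line. No other term of $V$ has the same order. Thus \eqref{notail}, for either sign, yields
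\begin{equation*}
(I^km)(T)=\frac1{(k-1)!}\int_0^T(T-t)^{k-1}m(t)\,dt=0,\qquad k\ge1 .
\end{equation*}
By the Weierstrass theorem, $m\equiv0$. So the level $l$ does not occur in $V$, which is a contradiction. \qed

\section{Proof of Theorem \ref{Tmain} (ii)}\label{half}

Now $2\beta\in\{1,3,5\}$. By \eqref{notail} for both signs and (T1),
\begin{equation}\label{regular}
V(0)\text{ and }V(T)\text{ contain only regular monomials.}
\end{equation}
We may assume that $u_1$ and $u_2$ are not both zero. Let $U_1,U_2$ be their expansions, so that $W=(U_1+U_2)/2$.

By \eqref{formal}, the term of order zero in $V$ is the constant $\int v(x,0)\,dx$. By \eqref{orders} and (T1), $G$ has no term of order $\beta$. So the part of $V$ of order $\beta$ is $-t\zeta|\xi|^\alpha\int v(x,0)\,dx$. It follows from \eqref{regular} that $u_1$ and $u_2$ have the same integral $\mu$, which is independent of time. We set
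\begin{equation*}
e=\begin{cases}0&\text{if }\mu\ne0,\\1&\text{if }\mu=0,\end{cases}\qquad\qquad c=2\beta+2+e .
\end{equation*}
The number $c$ is an integer. Since $\beta<3$,
\begin{equation}\label{room}
k\beta<c\qquad\text{for }1\le k\le2+e .
\end{equation}

\subsection{The leading logarithms}
Define the \emph{weight} of a monomial or tail monomial of order $\nu$, with logarithmic power $j$, to be $\nu-cj$. We say that a time-dependent expansion is \emph{of type $l$} if, at all times, its resonant monomials have weight at least $l$ and its non-resonant monomials have weight at least $l+\beta$. By Lemma \ref{Ltail}, all terms of its tail then have weight at least $l+\beta$. Those that come from resonant monomials have weight at least $l+c$.

The next two claims will be applied to the pairs $(U_1,U_1/2)$, $(U_2,U_2/2)$ and $(V,W)$. To state them, let $(V,W)$ denote any pair as in Lemma \ref{Lformal}, and let $l\in\N$. We assume that
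\begin{itemize}
\item $V(0)$ contains only regular monomials;
\item the coefficients of $1,\zeta,\dots,\zeta^{l-1}$ in $V$ vanish on $[0,T]$;
\item either $W$ is of type $e$, or $W=V/2$ and $l=e$.
\end{itemize}

\begin{claim}\label{Ctype}
$V$ is of type $l$, and every non-resonant monomial in $G$ has weight at least $l+c$.
\end{claim}

\begin{proof}
We argue by induction on the order $\nu$. Suppose that the terms of $V$ of order less than $\nu$ satisfy the required bounds. By \eqref{orders}, the part of $\tau G$ of order $\nu$ involves only terms of $V$ and $W$ of order less than $\nu$. Its weights are therefore at least
\begin{equation*}
(l+\beta)+(e+\beta)+2=l+c .
\end{equation*}
By (T2), the non-resonant monomials of order $\nu$ in $G$ have weight at least $l+c$, and the resonant ones with $j\ge1$ have weight at least $l$. The terms of order $\nu$ in $-\zeta|\xi|^\alpha V$ have weight at least $l+\beta$.

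The coefficient of a non-regular monomial in $V$ vanishes at $t=0$. Integrating \eqref{formal}, we obtain the required bounds for such monomials. For regular monomials they hold by assumption.
\end{proof}

Put $n_j=l+cj$. Let $M_j(t)$ be the coefficient of $\zeta^{n_j}\log^j|\xi|$ in $V$, and let $Y_j=IM_j$. Set $\sigma=\sin(\pi\alpha/2)$, so that $\sigma^2=1/2$.

\begin{claim}\label{Clead}
\begin{itemize}
\item[(a)] For $j\ge0$ and $1\le k\le2+e$, the monomial $(-\zeta|\xi|^\alpha)^k\zeta^{n_j}\log^j|\xi|$ is non-resonant, and its coefficient in $V$ is $I^kM_j$.
\item[(b)] The part of $\tau V$ of weight $l+\beta$ is
\begin{equation*}
\frac\sigma\pi\sum_{j\ge0}\Gamma(n_j+1+\beta)\,Y_j\;x^{-n_j-1}|x|^{-\beta}\Lambda^j .
\end{equation*}
\item[(c)] Suppose that the part of $\tau W$ of weight $e+\beta$ has the form in {\rm(b)}, with $n_j'=e+cj$ and $Z_j$ in place of $n_j$ and $Y_j$. Then, for $j\ge1$, we have $Y_j(0)=Y_j'(0)=0$ and
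\begin{equation}\label{recursion}
Y_j''=-\sum_{i=0}^{j-1}\frac{\Gamma(n_i+1+\beta)\,\Gamma(n'_{j-1-i}+1+\beta)}{\pi^2\,j\,(n_j-1)!}\;Y_i\,Z_{j-1-i}.
\end{equation}
\end{itemize}
\end{claim}

\begin{proof}
(a) For $k=1,2,3$, the number $k\alpha$ is not an even integer, so the monomial is non-resonant. Its weight is $l+k\beta$. By \eqref{room} and Claim \ref{Ctype}, it does not occur in $G$. Its coefficient in $V$ vanishes at $t=0$. By \eqref{formal}, the time derivative of this coefficient is the coefficient of the monomial with $k-1$ in place of $k$.

(b) Only non-resonant monomials of weight $l+\beta$ contribute. For each $j$ there are two of them. One is the monomial in (a) with $k=1$. The other, of the opposite parity, does not occur in $G$. It is $-\zeta|\xi|^\alpha$ times a non-resonant monomial of weight $l$, which does not occur in $V$. So its coefficient is zero. Now apply \eqref{nonres}.

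(c) The monomial $\zeta^{n_j}\log^j|\xi|$ has weight $l$, so it does not occur in $-\zeta|\xi|^\alpha V$. Hence its coefficient in $G$ is $M_j'=Y_j''$. Also $M_j(0)=0$, because $j\ge1$.

Since $2\beta-1$ is even, $|x|^{-2\beta}=x^{-(2\beta-1)}|x|^{-1}$. Moreover, $n_i+n'_{j-1-i}+2\beta+1=n_j-1$. Therefore the part of $\tau V\cdot\tau W$ of least weight is
\begin{equation*}
\sum_{j\ge1}B_j\,x^{-(n_j-1)}|x|^{-1}\Lambda^{j-1},
\end{equation*}
where
\begin{equation*}
B_j=\frac1{2\pi^2}\sum_{i=0}^{j-1}\Gamma(n_i+1+\beta)\Gamma(n'_{j-1-i}+1+\beta)Y_iZ_{j-1-i}.
\end{equation*}
Applying $-\partial_x$, we find that the part of $\tau G$ of weight $l+c$ is $\sum_{j\ge1}n_jB_j\,x^{-n_j}|x|^{-1}\Lambda^{j-1}$. No higher power of $\Lambda$ occurs at these orders. So \eqref{res} gives $-\frac j2n_j!\,Y_j''=n_jB_j$, which is \eqref{recursion}.
\end{proof}

\subsection{The leading logarithms of a solution}
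Let $u$ be $u_1$ or $u_2$, with expansion $U$. The two claims apply to $(U,U/2)$ with $l=e$. Write $X_j$ for the corresponding functions $Y_j$.

If $e=0$, then $X_0=\mu t$. If $e=1$, all terms of $-\zeta|\xi|^\alpha U$ have weight larger than $1$. By Lemma \ref{Lformal} and the conservation of the $L^2$-norm, the coefficient of $\zeta$ in $U$ then has derivative $\frac12\|u(0)\|_{L^2}^2$; this is \eqref{virial}. In both cases $X_0$ is a polynomial of degree at most $1+e$, and the coefficient of $t^{1+e}$ is
\begin{equation*}
\kappa=\begin{cases}\mu&\text{if }e=0,\\ \frac14\|u(0)\|_{L^2}^2&\text{if }e=1.\end{cases}
\end{equation*}

Put $d=3+e$. We use \eqref{recursion} with $Y_i=X_i$ and $Z_i=X_i/2$. By induction, $X_j$ is a polynomial of degree at most $dj+1+e$, and the coefficient of $t^{dj+1+e}$ is $(-1)^jb_j\kappa^{j+1}$. Here $b_j>0$ depends only on $j$, $\alpha$ and $e$.

It follows that $W=(U_1+U_2)/2$ is of type $e$ and satisfies the hypothesis of Claim \ref{Clead} (c), with $Z_j$ equal to the mean of the two polynomials $X_j$. The two values of $\kappa$ are either equal and non-zero, or non-negative and not both zero. Hence there is $\epsilon\in\{-1,1\}$ such that
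\begin{equation}\label{signs}
\deg Z_j=dj+1+e,\quad\text{and the leading coefficient of $Z_j$ has sign }(-1)^j\epsilon^{j+1}.
\end{equation}

\subsection{The difference}
Let $V$ again be the expansion of $u_1-u_2$. If the coefficient of every regular monomial in $V$ vanishes identically, Claim \ref{Ctype} shows that $V$ is of type $l$ for every $l$. Then $V\equiv0$ and we are done. Otherwise, let $l$ be the least integer for which the coefficient of $\zeta^l$ does not vanish identically. In the notation above,
\begin{equation}\label{nonzero}
M_0\not\equiv0 .
\end{equation}
We shall contradict this.

Put $y_j=(-\epsilon)^jY_j$. Since $d(j-1-i)+1+e=d(j-i)-2$, it follows from \eqref{recursion} and \eqref{signs} that
\begin{equation}\label{system}
y_j''=\sum_{i=0}^{j-1}K_{j,i}(t)\,y_i,\qquad j\ge1,
\end{equation}
where $K_{j,i}$ is a polynomial of degree $d(j-i)-2$ with positive leading coefficient.

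By \eqref{regular} and Claim \ref{Clead} (a), we have $(I^kM_j)(T)=0$ for $j\ge0$ and $1\le k\le2+e$. By \eqref{regular} we also have $M_j(T)=0$ for $j\ge1$. Consequently,
\begin{align}
&y_j=y_j'=0\quad\text{at }t=0\text{ and }t=T,&&j\ge1,\label{bc}\\
&\int_0^Tt^ry_j\,dt=0\quad\text{for }0\le r\le e,&&j\ge0 .\label{orth}
\end{align}

\begin{claim}\label{Ctransfer}
Let $i\ge0$, and let $P$ be a polynomial with positive leading coefficient. There is a polynomial $P_i$ of degree $\deg P+di$, with positive leading coefficient, such that $\int_0^TPy_i\,dt=\int_0^TP_iy_0\,dt$.
\end{claim}

\begin{proof}
This is trivial for $i=0$. For $i\ge1$, choose a polynomial $\widetilde P$ with $\widetilde P''=P$. By \eqref{bc} and \eqref{system},
\begin{equation*}
\int_0^TPy_i\,dt=\int_0^T\widetilde Py_i''\,dt=\sum_{h<i}\int_0^T\widetilde PK_{i,h}\,y_h\,dt .
\end{equation*}
The polynomial $\widetilde PK_{i,h}$ has degree $\deg P+d(i-h)$ and positive leading coefficient. By induction, each summand is the integral of $y_0$ against a polynomial of degree $\deg P+di$ with positive leading coefficient. The sum of these polynomials has the same two properties.
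\end{proof}

Let $j\ge1$ and $0\le r\le d-1=e+2$. Integrating by parts twice and using \eqref{bc} and \eqref{orth}, we obtain
\begin{equation*}
0=\int_0^Tt^ry_j''\,dt=\sum_{i<j}\int_0^Tt^rK_{j,i}\,y_i\,dt .
\end{equation*}
By Claim \ref{Ctransfer}, the right-hand side is the integral of $y_0$ against a polynomial of degree exactly $dj-2+r$. As $j$ and $r$ vary, these degrees run through all integers that are at least $d-2=e+1$. The degrees $0,\dots,e$ are supplied by \eqref{orth} with $j=0$.

Thus $y_0$ is orthogonal to a polynomial of each degree, and hence to all polynomials. So $y_0\equiv0$ and $M_0=y_0'\equiv0$. This contradicts \eqref{nonzero} and completes the proof of Theorem \ref{Tmain}. \qed

\section{Proof of Theorem \ref{Tsharp}}\label{sharp}

Increasing $N$, we may assume that it is admissible. Let $q$ be the dimension of $\bigoplus_{\nu\in\cE,\,\nu<N-1}\cP_\nu$. Choose a subspace of $C_c^\infty(J)$ of dimension $nq+1$, and let $\Sigma$ be a small sphere in it centred at the origin.

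By the local theory, the solution $u^g$ with datum $u_0+g$ exists on $[0,T]$ for every $g\in\Sigma$. It depends continuously on $g$ in $C([0,T];H^s(\R))$, for every $s$. By Proposition \ref{Ppersist}, the functions $u^g(t_i)$ are bounded in $\cA^N$. Let $P_i(g)$ be the component of $u^g(t_i)$ in \eqref{decomp}. By Lemma \ref{Lcont}, the map
\begin{equation*}
g\mapsto\big(P_1(g),\dots,P_n(g)\big)
\end{equation*}
is continuous from the $nq$-dimensional sphere $\Sigma$ into $\R^{nq}$. The Borsuk-Ulam theorem provides $g\in\Sigma$ with $P_i(g)=P_i(-g)$ for all $i$. For this $g$ we have $u^g(t_i)-u^{-g}(t_i)\in\cR_0^N$, as required. \qed

\end{document}
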